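\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\pX}{\varphi^{X}}
\newcommand{\pY}{\varphi^{Y}}
\newcommand{\phX}{\varphi^{\widehat{X}}}
\newcommand{\phY}{\varphi^{\widehat{Y}}}

\title[Intertwining and inverse local times]{Intertwining and inverse local times of Markov semigroups without excursion theory}
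\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Patie, Savov and Zhao relates the intertwining of two Markov semigroups to the intertwining of the semigroups killed at a regular point, and concludes that the inverse local times at that point have the same law. We give a short proof based on the first passage decomposition of the resolvent. It uses no excursion theory, treats all boundary behaviours at once, and dispenses with several hypotheses. We also show that the passage from the killed semigroups to the full ones is false, as originally stated, for some excessive measures that are not invariant. We prove it under a necessary and sufficient condition, which invariant measures always satisfy. The other implications are proved for all excessive measures.
\end{abstract}

\maketitle

\section{Introduction}

Kac \cite{Kac} asked whether the spectrum of the Laplacian determines a planar domain, and Gordon, Webb and Wolpert \cite{GWW} showed that it does not. Such coincidences of spectra can be explained, following B\'erard \cite{Berard}, by an operator $\Lambda$ that intertwines the two heat semigroups,
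\begin{equation}\label{eq:intro}
P_t\Lambda=\Lambda Q_t,\qquad t\ge0.
\end{equation}
One may then ask whether the same $\Lambda$ still works after the boundary condition is changed. Arendt, ter Elst and Kennedy \cite{AEK} found obstructions to this for isospectral drums. Patie, Savov and Zhao \cite{PSZ} studied the question for Markov semigroups whose boundary is a single regular point $b$, as in It\^o \cite{Ito}. Their main result, \cite[Theorem 2.1]{PSZ}, states that an intertwining of the semigroups killed at $b$ yields \eqref{eq:intro}, links the Laplace transforms of the hitting times of $b$, and forces the inverse local times to have the same Laplace exponent. It includes a converse for operators that preserve values at $b$.

The proof in \cite{PSZ}, which is the only one we know of, draws on the formulas of Fitzsimmons and Getoor \cite{FG} for the Laplace exponent, its killing term and the entrance law of the excursions. Its converse part uses the resolvent decomposition of Rogers \cite{Rogers} and splits into three cases, according to the killing and drift terms of the inverse local time. The last case also calls on the representation of purely excessive measures by entrance laws \cite{Getoor90}.

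In this paper we do without these tools. The Laplace exponent is $q$ times the total mass of a hitting transform, so a mass preserving operator leaves it unchanged. For the converse, the condition at $b$ says that $\Lambda$ links the hitting transforms up to a constant factor, and evaluation at $b$ shows that this factor is $1$.

Three ingredients are not new. The passage to resolvents in Lemma \ref{lem:laplace} and the computation in Section \ref{sec:12} follow \cite{PSZ}. Lemma \ref{lem:density} is due to Fitzsimmons and Getoor \cite[Theorem (3.6)]{FG}, and its second identity is an instance of Revuz's formula \cite{Revuz}. We prove it in full, by the classical device of comparing the first passage decompositions of a process and its dual. For related descriptions of one-point extensions, see Chen, Fukushima and Ying \cite{CFY}.

One part of the theorem has to be corrected. The statement in \cite{PSZ} allows arbitrary excessive reference measures, but the proof treats the dual processes as if they had infinite lifetime, which amounts to assuming that the measures are invariant. For general excessive measures, an intertwining of the killed semigroups need not imply \eqref{eq:intro}. Our proof covers invariant measures, and also every pair of excessive measures for which this implication is true.

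We fix the setting below and state the theorem in Section \ref{sec:statement}. Section \ref{sec:proof} contains the whole proof. Section \ref{sec:examples} gives two counterexamples, on which the proof does not depend.

\subsection{Preliminaries}\label{sec:prelim}
The setting is that of \cite{PSZ}. Let $X$ be a Borel right process with infinite lifetime on a Lusin space $E$, with semigroup $P$ and resolvent $U_q=\int_0^\infty e^{-qt}P_t\,dt$. Let $b\in E$, put $T_b=\inf\{t>0;\,X_t=b\}$, and assume that $\Prob_b(T_b=0)=1$. We write
\[
P^\dag_tf(x)=\E_x[f(X_t);\,t<T_b],\qquad U^\dag_q=\int_0^\infty e^{-qt}P^\dag_t\,dt,\qquad \pX_q(x)=\E_x[e^{-qT_b}].
\]
Let $\frakm$ be an excessive measure, that is, a $\sigma$-finite measure with $\frakm P_t\le\frakm$, and set $\frakm(f)=\int f\,d\frakm$ and $(f,g)_\frakm=\frakm(fg)$. The operators $P_t$ and $P^\dag_t$ are contractions of $\rmL^1(\frakm)$ and of $\rmL^2(\frakm)$, and on the latter space they are strongly right-continuous in $t$.

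The local time $\frakl$ of $X$ at $b$ is normalized so that its Revuz measure has mass one:
\begin{equation}\label{eq:norm}
\lim_{t\downarrow0}t^{-1}\,\E_\frakm[\frakl_t]=1.
\end{equation}
Its right-continuous inverse $\tau$ satisfies $\E_b[e^{-q\tau_a}]=e^{-a\Phi_X(q)}$, with $0<\Phi_X(q)<\infty$ for $q>0$.

Let $\hX$ be the left-continuous moderate Markov dual of $X$ with respect to $\frakm$, see \cite{FG,Getoor99}. Its lifetime may be finite. Its semigroup satisfies $(P_tf,g)_\frakm=(f,\hP_tg)_\frakm$ for $f,g\ge0$, and $\hU_q$, $\hU^\dag_q$, $\phX_q$ are defined as for $X$. We use three standard facts, in which $f,g\ge0$ and $q>0$.

First, $b$ is regular for $\hX$ \cite[Proposition (A.4)]{FG}. We only need the consequence that the lifetime of $\hX$ started at $b$ is positive:
\begin{equation}\label{eq:alive}
\lim_{t\downarrow0}\hP_t\one(b)=1.
\end{equation}
Second, the Markov property at the hitting time of $b$ (for $\hX$, see \cite[Corollary (A.11)]{FG}) gives, $\frakm$-a.e.,
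\begin{equation}\label{eq:dynkin}
U_qf=U^\dag_qf+U_qf(b)\,\pX_q,\qquad \hU_qg=\hU^\dag_qg+\hU_qg(b)\,\phX_q.
\end{equation}
Third, the killed processes are again in duality, which is Hunt's switching identity:
\begin{equation}\label{eq:switch}
(U^\dag_qf,g)_\frakm=(f,\hU^\dag_qg)_\frakm.
\end{equation}
Indeed, under $\frakm$ the left-continuous processes $(X_{t-s})_{0\le s\le t}$ and $(\hX_s)_{0\le s\le t}$, the latter restricted to survival up to time $t$, have the same finite-dimensional distributions and hence the same law. Avoiding $b$ during $(0,t)$ is unaffected by time reversal, and integration in $t$ gives \eqref{eq:switch}.

Finally, $Y$ is a second process on $E$ satisfying the same assumptions at $b$, with excessive measure $m$. For $Y$ we write $Q,V$ in place of $P,U$, and we define $\pY_q$, $\phY_q$ and $\Phi_Y$ in the same way.

\section{Statement of the main result}\label{sec:statement}

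Let $\Lambda:\D_\Lambda\subseteq\rmL^2(m)\to\rmL^2(\frakm)$ be closed and densely defined, with adjoint $\hL$, and put
\[
\D^1_\Lambda=\{f\in\D_\Lambda;\ f\in\rmL^1(m),\ \Lambda f\in\rmL^1(\frakm)\}.
\]
The operators $\Lambda$ and $\hL$ are \emph{mass preserving} if $\Lambda\one=\one$ and $\hL\one=\one$. For infinite measures this refers to extended domains, which are left unspecified in \cite{PSZ}. We allow any extensions such that
\begin{enumerate}
\item[(E1)] the extended operators are linear, and $(\Lambda f,g)_\frakm=(f,\hL g)_m$ whenever both integrals converge absolutely;
\item[(E2)] $\D^1_\Lambda$, the set of functions against which $\hL\one=\one$ can be tested, is a core for $\Lambda$.
\end{enumerate}
For finite measures no extension is needed and both conditions are automatic. They also hold, with extended domains $\rmL^2+\R\one$, for every Markov kernel with $\frakm\Lambda=m$. Taking $g=\one$ in (E1) gives
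\begin{equation}\label{eq:mass}
\frakm(\Lambda f)=m(f),\qquad f\in\D^1_\Lambda.
\end{equation}
Consequently the following condition \emph{always holds when $\frakm$ and $m$ are invariant}:
\begin{equation}\label{eq:M}
\frakm(P_t\Lambda f)=m(Q_tf),\qquad f\in\D^1_\Lambda,\ t\ge0. \tag{M}
\end{equation}

For the converse part, \cite{PSZ} assumes among other things that
\begin{equation}\label{eq:B}
\Lambda Q_tf(b)=Q_tf(b),\qquad \hL\hP_tg(b)=\hP_tg(b),\qquad f\in\D_\Lambda,\ g\in\D_{\hL}. \tag{B}
\end{equation}
This is used only when $\Lambda Q_tf=P_t\Lambda f$ and hence, by taking adjoints, $\hL\hP_tg=\hQ_t\hL g$. As in the proof in \cite{PSZ}, these two relations are understood to hold at $b$ as well, since (B) would otherwise say nothing when $\{b\}$ is a null set. Thus (B) reads
\begin{equation}\label{eq:B2}
P_t\Lambda f(b)=Q_tf(b),\qquad \hQ_t\hL g(b)=\hP_tg(b).
\end{equation}
We need \eqref{eq:B2} only for almost every $t$. By Lemma \ref{lem:density}, its four terms are well defined for almost every $t$, whichever versions of the functions are chosen.

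\begin{theorem}\label{thm}
Suppose that $\Lambda$ and $\hL$ are mass preserving, and label four properties as follows.
\begin{enumerate}[(1)]
\item $P^\dag_t\Lambda f=\Lambda Q^\dag_tf$ for all $t\ge0$ and $f\in\D_\Lambda\cup\{\one\}$.
\item $P_t\Lambda f=\Lambda Q_tf$ for all $t\ge0$ and $f\in\D_\Lambda\cup\{\one\}$.
\item $\Lambda\pY_q=\pX_q$ $\frakm$-a.e.\ and $\hL\phX_q=\phY_q$ $m$-a.e., for all $q>0$.
\item $\Phi_X(q)=\Phi_Y(q)$ for all $q>0$.
\end{enumerate}
If \eqref{eq:M} holds, in particular if $\frakm$ and $m$ are invariant, then
\[
(1)\Rightarrow(3)\Rightarrow(4)\qquad\text{and}\qquad(1)\Rightarrow(2),
\]
and if \eqref{eq:B} holds too, then
\[
(2)\Rightarrow(3)\qquad\text{and}\qquad(1)\Leftrightarrow(2).
\]
Condition \eqref{eq:M} is needed only for $(1)\Rightarrow(3)$ and $(1)\Rightarrow(2)$. It cannot be weakened: under $(1)$, each of $(2)$ and $(3)$ is equivalent to \eqref{eq:M}.
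\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Theorem 2.1 of \cite{PSZ} asserts the displayed implications without \eqref{eq:M}, and Section \ref{sec:bd} gives a counterexample to that statement. The second identity in (3) is printed there with $\Lambda$, but it is proved and used with $\hL$.
\item We do not need the further assumptions of \cite{PSZ} that $\Lambda$ is injective with dense range and, for the converse, that $\Lambda$ and $\hL$ fix $\one_{\{b\}}$.
\item Condition (E2) is used once, at the end of Section \ref{sec:13}, and Section \ref{sec:bm} shows that it cannot simply be omitted. At the same step, the proof in \cite{PSZ} takes for granted that the duals have infinite lifetime and that $\hL\hP^\dag_t\one=\hQ^\dag_t\one$. If one prefers to assume these two properties, then the theorem holds without (E2) and \eqref{eq:M}, because the proof of Lemma \ref{lem:laplace}, applied to the duals, gives the second identity in (3).
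\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Throughout, $q>0$. The first two lemmas concern a single process and apply equally to $Y$.

\begin{lemma}\label{lem:limit}
As $t\downarrow0$, we have $P_t\pX_q(b)\to1$ and $t^{-1}\,\frakm\big(\pX_q-e^{-qt}P_t\pX_q\big)\to\Phi_X(q)$.
\end{lemma}

\begin{proof}
A change of variable gives $\E_b\int_0^\infty e^{-qs}d\frakl_s=\int_0^\infty\E_b[e^{-q\tau_a}]\,da=1/\Phi_X(q)$. Since $\frakl$ does not grow before $T_b$, it follows that $\pX_q(x)=\Phi_X(q)\,\E_x\int_0^\infty e^{-qs}d\frakl_s$. By the Markov property at time $t$,
\[
\pX_q(x)-e^{-qt}P_t\pX_q(x)=\Phi_X(q)\,\E_x\int_0^te^{-qs}\,d\frakl_s .
\]
For the first limit take $x=b$. For the second, integrate against $\frakm$ and use \eqref{eq:norm}.
\end{proof}

\begin{lemma}\label{lem:density}
The functions $\pX_q$ and $\phX_q$ belong to $\rmL^1(\frakm)\cap\rmL^2(\frakm)$. If $f,g$ are non-negative or in $\rmL^2(\frakm)$, then
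\begin{equation}\label{eq:density}
(f,\phX_q)_\frakm=\Phi_X(q)\,U_qf(b),\qquad (g,\pX_q)_\frakm=\Phi_X(q)\,\hU_qg(b).
\end{equation}
\end{lemma}

\begin{proof}
Subtract \eqref{eq:switch} from $(U_qf,g)_\frakm=(f,\hU_qg)_\frakm$ and use \eqref{eq:dynkin}. This gives
\begin{equation}\label{eq:product}
U_qf(b)\,(g,\pX_q)_\frakm=(f,\phX_q)_\frakm\,\hU_qg(b),
\end{equation}
first for bounded integrable $f,g\ge0$, and then for all $f,g\ge0$ by monotone convergence. By \eqref{eq:alive} we have $0<\hU_q\one(b)\le1/q$, so the choice $g=\one$ yields $(f,\phX_q)_\frakm=C\,U_qf(b)$, with $C\in[0,\infty]$ independent of $f$. A strictly positive, bounded, integrable $f$ shows that $C<\infty$, and inserting this $f$ in \eqref{eq:product} gives $(g,\pX_q)_\frakm=C\,\hU_qg(b)$. Taking $f=g=\one$, we see that $\pX_q$ and $\phX_q$ are integrable. Being bounded, they are also square integrable.

To identify $C$, take $g=\one-e^{-qt}\hP_t\one$, which gives
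\[
\frakm\big(\pX_q-e^{-qt}P_t\pX_q\big)=C\int_0^te^{-qs}\hP_s\one(b)\,ds .
\]
Divide by $t$ and let $t\downarrow0$. Lemma \ref{lem:limit} and \eqref{eq:alive} give $C=\Phi_X(q)$. The identities extend to $\rmL^2(\frakm)$ by linearity.
\end{proof}

\begin{lemma}\label{lem:laplace}
Property $(2)$ holds if and only if $U_q\Lambda=\Lambda V_q$ on $\D_\Lambda$ for all $q$. Property $(1)$ holds if and only if $U^\dag_q\Lambda=\Lambda V^\dag_q$ on $\D_\Lambda$ and $\Lambda\pY_q=\pX_q$ for all $q$.
\end{lemma}

\begin{proof}
Since $\Lambda$ is closed, for $u\in\rmL^2(m)$ and $v\in\rmL^2(\frakm)$ we have
\begin{equation}\label{eq:graph}
u\in\D_\Lambda\text{ and }\Lambda u=v\quad\Longleftrightarrow\quad(v,g)_\frakm=(u,\hL g)_m\ \text{ for all }g\in\D_{\hL}.
\end{equation}
By (E1), this is also equivalent to $\Lambda u=v$ in the extended sense. Now let $(u_t,v_t)$ be one of the pairs
\[
(Q_tf,\,P_t\Lambda f),\qquad(Q^\dag_tf,\,P^\dag_t\Lambda f),\qquad(\one-Q^\dag_t\one,\,\one-P^\dag_t\one),
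\]
where $f\in\D_\Lambda$. Each is right-continuous in $\rmL^2$ and has a Laplace transform. For the third pair this follows from $1-P^\dag_t\one(x)=\Prob_x(T_b\le t)\le e^{rt}\pX_r(x)$, valid for every $r>0$, and the transform is $(\pY_q/q,\,\pX_q/q)$. By \eqref{eq:graph} and the uniqueness of scalar Laplace transforms, $\Lambda u_t=v_t$ for all $t$ if and only if the transforms satisfy the same relation for all $q$. As $\Lambda\one=\one$, the third pair accounts for the case $f=\one$ of (1), while the case $f=\one$ of (2) is trivial.
\end{proof}

\subsection{Proof of $(1)\Rightarrow(3)$ under (M)}\label{sec:13}
Lemma \ref{lem:laplace} gives $\Lambda\pY_q=\pX_q$, so that $\pY_q\in\D^1_\Lambda$. By \eqref{eq:M}, $\frakm(P_t\pX_q)=m(Q_t\pY_q)$ for all $t\ge0$. Lemma \ref{lem:limit} then shows that $\Phi_X(q)=\Phi_Y(q)$ and that $\frakm(\pX_q)=m(\pY_q)$ is positive. For $f\in\D^1_\Lambda$, integrating \eqref{eq:dynkin} and using \eqref{eq:M}, Lemma \ref{lem:laplace} and \eqref{eq:mass}, we get
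\[
U_q\Lambda f(b)\,\frakm(\pX_q)=\frakm(U_q\Lambda f)-\frakm(U^\dag_q\Lambda f)=m(V_qf)-m(V^\dag_qf)=V_qf(b)\,m(\pY_q).
\]
Hence $U_q\Lambda f(b)=V_qf(b)$, which by \eqref{eq:density} means that $(\Lambda f,\phX_q)_\frakm=(f,\phY_q)_m$. Since $\D^1_\Lambda$ is a core, $\hL\phX_q=\phY_q$.

\subsection{Proof of $(3)\Rightarrow(4)$}
We have $U_q\one=V_q\one=1/q$. So \eqref{eq:density} and (E1), both with $f=\one$, give
\[
\Phi_X(q)=q\,(\Lambda\one,\phX_q)_\frakm=q\,(\one,\hL\phX_q)_m=q\,(\one,\phY_q)_m=\Phi_Y(q).
\]

\subsection{Proof of $(1)\Leftrightarrow(2)$ under $(3)$}\label{sec:12}
For $f\in\D_\Lambda$, by \eqref{eq:dynkin}, \eqref{eq:density}, (3) and (4),
\[
(U_q-U^\dag_q)\Lambda f=\frac{(\Lambda f,\phX_q)_\frakm}{\Phi_X(q)}\,\pX_q=\frac{(f,\phY_q)_m}{\Phi_Y(q)}\,\Lambda\pY_q=\Lambda(V_q-V^\dag_q)f .
\]
The equivalence now follows from Lemma \ref{lem:laplace}. Together with Section \ref{sec:13}, it gives $(1)\Rightarrow(2)$ under \eqref{eq:M}. Moreover, (2) implies \eqref{eq:M}, by \eqref{eq:mass} applied to $Q_tf$. Under (1) we therefore have $\mathrm{(M)}\Rightarrow(3)\Rightarrow(2)\Rightarrow\mathrm{(M)}$, which is the last assertion of the theorem.

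\subsection{Proof of $(2)\Rightarrow(3)$ and $(2)\Rightarrow(1)$ under (B)}
Put $k=\Phi_X(q)/\Phi_Y(q)$. By \eqref{eq:density}, the Laplace transforms of the identities \eqref{eq:B2} are
\[
(\Lambda f,\phX_q)_\frakm=k\,(f,\phY_q)_m,\qquad k\,(\hL g,\pY_q)_m=(g,\pX_q)_\frakm,\qquad f\in\D_\Lambda,\ g\in\D_{\hL}.
\]
By the definition of $\hL$ and by \eqref{eq:graph}, this says that $\phX_q\in\D_{\hL}$, $\pY_q\in\D_\Lambda$ and
\[
\hL\phX_q=k\,\phY_q,\qquad k\,\Lambda\pY_q=\pX_q .
\]
We may thus take $f=k\pY_q$ in \eqref{eq:B2}, and obtain $P_t\pX_q(b)=k\,Q_t\pY_q(b)$ for almost every $t$. Letting $t\downarrow0$ gives $k=1$, by Lemma \ref{lem:limit}. This proves (3), and (1) follows from Section \ref{sec:12}. \qed

\section{Birth and death chains and Brownian motion}\label{sec:examples}

\subsection{Condition (M) is not automatic}\label{sec:bd}
Let $E=\{0,1,2,\dots\}$ and $b=0$. Consider the irreducible chain that jumps from $n\ge1$ to $n+1$ at rate $2$ and to $n-1$ at rate $1$, and from $0$ to $1$ at rate $a\in[1,2]$. Its lifetime is infinite, and $0$ is regular because it is a holding point. Its generator is bounded, with column sums $1-a,\ a-2,\ 0,\ 0,\dots$. These are non-positive, so the counting measure is excessive. The local time normalized by \eqref{eq:norm} is the time spent at $0$, and its inverse has Laplace exponent
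\[
q+a\big(1-\E_1[e^{-qT_0}]\big).
\]
Neither the killed semigroup nor $\E_1[e^{-qT_0}]$ depends on $a$.

Let $X$ and $Y$ correspond to $a=1$ and $a=2$, let $\frakm=m$ be the counting measure, and let $\Lambda$ be the identity. All the hypotheses of \cite[Theorem 2.1]{PSZ} are satisfied, and (1) holds. However, (2) and (4) fail, and therefore so does (3).

\subsection{Condition (E2) cannot be omitted}\label{sec:bm}
Let $X=Y$ be Brownian motion on $\R$, let $b=0$, and let $\frakm=m$ be Lebesgue measure, which is invariant. Let $S$ be the sine transform on $\rmL^2(0,\infty)$, and let $A\subset(0,\infty)$ be a closed nowhere dense set of positive measure. For $f\in\rmL^2(\R)$, put $f_o(x)=f(x)-f(-x)$ for $x>0$, and
\[
Kf(x)=\big(S^{-1}\one_ASf_o\big)(|x|).
\]
The operator $K$ is bounded and non-zero. It annihilates even functions and its range consists of even functions, so $\Lambda=I+K$ is invertible. Extend $\Lambda$ and $\hL$ linearly to $\rmL^2+\R\one$ by fixing $\one$.

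If $Kf$ is integrable, then the sine transform of its restriction to $(0,\infty)$ is continuous and vanishes off $A$, so $Kf=0$. The range of $\widehat K$ consists of odd functions, so $\widehat Kg$ has integral zero whenever it is integrable. Hence (E1) and \eqref{eq:M} hold. Since $S$ diagonalizes the killed semigroup on each half-line, $K$ commutes with $P^\dag_t$. As $\one-P^\dag_t\one$ is even, (1) holds.

Suppose that (2) held. Since $(P_t-P^\dag_t)f$ is always even, we would have $(P_t-P^\dag_t)Kf=K(P_t-P^\dag_t)f=0$. By \eqref{eq:dynkin} and \eqref{eq:density}, the even function $Kf$ would be orthogonal to $\phX_q(x)=e^{-\sqrt{2q}\,|x|}$ for every $q>0$, and would therefore vanish. This contradicts $K\neq0$. For infinite measures, mass preservation must thus mean more than (E1) alone.

\end{document}
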